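\documentclass[journal,twoside,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathrm{T}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bA}{{\boldsymbol{A}}}
\newcommand{\bB}{{\boldsymbol{B}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\bH}{{\boldsymbol{H}}}
\newcommand{\bI}{{\boldsymbol{I}}}
\newcommand{\bR}{{\boldsymbol{R}}}
\newcommand{\bS}{{\boldsymbol{S}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\bX}{{\boldsymbol{X}}}
\newcommand{\bY}{{\boldsymbol{Y}}}
\newcommand{\bzero}{{\boldsymbol{0}}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\Lamp}{{\Lambda_\mathrm{p}}}
\newcommand{\dx}{\,\mathrm{d}\bx}
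\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Whiteness of Locally Optimal\\ Lattice Quantizers: A Proof by Shearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error of a lattice quantizer is called white if its covariance matrix is
a multiple of the identity. Zamir and Feder proved that globally optimal
lattices have white error. Agrell and Allen extended this to (i) all locally
optimal lattices and (ii) optimally scaled products of such lattices. We give
a simpler proof. If two perpendicular components of the error are correlated,
then subtracting a small multiple of one from the other lowers the mean square
error, and this operation is a shear, which preserves volume. Hence, at a
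local optimum, all perpendicular components are uncorrelated, which is
whiteness. The only calculation is the expansion of a square; no derivatives,
eigenvalues, or matrix functions are used. Part (ii) then follows from the
inequality of arithmetic and geometric means. We also recover the upper bound
for block-triangular generator matrices and determine when it is strict.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{lattice} in $\R^n$ consists of the integer combinations of
$n$ linearly independent vectors. Rounding each vector of $\R^n$ to the
nearest lattice point is a basic form of quantization, with many uses in
coding and communications \cite{splag,zamir14}. Its quality is measured by the
\emph{normalized second moment} (NSM), which is the mean square rounding error
per dimension when the lattice is scaled to one point per unit volume.

Lattices of minimal NSM are known in few dimensions. Barnes and Sloane settled
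dimension three \cite{barnes83}, and a recent preprint by Liu treats dimension
four \cite{liu26}. Necessary conditions that hold in every dimension are
therefore valuable. In 1996, Zamir and Feder \cite{zamir96} found one: the
error of an optimal lattice is \emph{white}. They compare a lattice with its
image under a whitening transformation. This image need not be near the
original lattice, so the comparison concerns global optima.

Agrell and Allen \cite[Th.~2]{agrell23} proved whiteness for every
\emph{locally} optimal lattice. They deform the lattice by
$\exp(\beta\bar\bR)$, where $\bar\bR$ is the traceless part of the error
covariance $\bR$. Their proof uses the identity
$\det\exp\bA=\exp\tr\bA$, an asymptotic expansion of a trace in $\beta$, and
the positivity of $\tr\bar\bR^2$.

The theorem can also be reached through gradients. Regev and
Stephens-Davidowitz \cite[Th.~3.1]{regev16} had shown how to differentiate
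integrals over the Voronoi region with respect to the lattice. As noted in
\cite[Sec.~III-B]{agrell24}, this gives the gradient of the second moment in
terms of $\bR$, and whiteness follows by comparing it with the gradient of the
determinant. That route yields more, namely differentiability, but it has to
establish differentiability first. One can avoid this by differentiating only
the upper bound used in \cite{zamir96,agrell23}, which is proportional to
$\tr(\bA^\T\bR\bA)/|\det\bA|^{2/n}$. This is the classical variational
description of the isotropic position of a convex body \cite{milman89}, and it
still calls for the first variation of a determinant.

In this paper, we use only \emph{shears}, which add a multiple of one
coordinate to a perpendicular one. A shear leaves the volume unchanged, so the
normalization of the NSM never enters. It changes the squared length of a
vector by a quadratic polynomial in the shear parameter, so there is no
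remainder to estimate. The shear need not be built from $\bR$, since a fixed
finite list of directions works for all lattices. The complete proof consists
of Lemma~\ref{t:cell} and Theorem~\ref{t:local}, with one displayed
calculation each. Secs.~\ref{s:product} and \ref{s:upper} derive the results
of \cite{agrell23} on product lattices, and are not needed for that proof.

The idea of testing a deformed lattice with the deformed Voronoi region is due
to Zamir and Feder, and we keep it. That a correlation can be exploited to
reduce a mean square is the orthogonality principle of linear estimation. Our
contribution is the observation that these two facts suffice, provided that
the second is applied to all perpendicular pairs of directions. We have not
seen the theorem proved in this way.\footnote{Critical points of the $p$th
moments of three-dimensional lattices are studied in \cite{bourne26}, whose
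full text we were unable to consult.}

\section{Mathematical Preliminaries and Method} \label{s:prelim}

\emph{Notation:} Vectors are rows, $\bx\cdot\bu$ is the inner product, and
$\be_1,\ldots,\be_n$ is the standard basis. The identity matrix is $\bI$, and
$\E$ denotes expectation. Operations on sets act on each element.

An invertible $n\times n$ \emph{generator matrix} $\bB$ defines the lattice
$\Lambda=\Z^n\bB$, with volume $V\triangleq|\det\bB|$. A \emph{cell} of
$\Lambda$ is a bounded measurable set whose translates by $\Lambda$ partition
$\R^n$, up to sets of measure zero. Every cell has volume $V$. The
\emph{Voronoi region}
\begin{align}
\Omega\triangleq\{\bx:\|\bx\|\le\|\bx-\blambda\|
  \text{ for all }\blambda\in\Lambda\} \label{e:voronoi}
\end{align}
is a cell, because every point has a nearest lattice point and ties occur only
on countably many hyperplanes. It is a convex polytope with $\Omega=-\Omega$.

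The \emph{quantization error} is a random vector $\bX$, uniform on $\Omega$,
and thus of mean zero. The mean square error, the NSM, and the covariance
matrix are
\begin{align}
E\triangleq\E\|\bX\|^2,\quad
G\triangleq\frac{E}{nV^{2/n}},\quad
\bR\triangleq\E[\bX^\T\bX]. \label{e:defs}
\end{align}
We write $E(\Lambda)$, $G(\Lambda)$, etc.\ when several lattices are present.
Directly from \eqref{e:defs}, $\tr\bR=E$ and
$\bu\bR\bv^\T=\E[(\bX\cdot\bu)(\bX\cdot\bv)]$. The error is \emph{white} if
$\bR=(E/n)\bI$. The lattice is \emph{locally optimal} if no generator matrix
in some neighborhood of $\bB$ gives a smaller NSM.

Our one tool is the familiar fact that rounding to the nearest point is the
best way to round \cite[Sec.~4.3]{zamir14}.

\begin{lemma} \label{t:cell}
If $\bY$ is uniform on a cell $\Phi$ of $\Lambda$, then
$E(\Lambda)\le\E\|\bY\|^2$. Equality requires that $\Phi\subseteq\Omega$ up to
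a set of measure zero.
\end{lemma}

\begin{IEEEproof}
Cut $\Phi$ into the pieces $\Phi_\blambda\triangleq\Phi\cap(\Omega+\blambda)$,
$\blambda\in\Lambda$. Since $\Phi$ is a cell, the shifted pieces
$\Phi_\blambda-\blambda=(\Phi-\blambda)\cap\Omega$ partition $\Omega$. By
\eqref{e:voronoi}, $\|\bx-\blambda\|\le\|\bx\|$ on $\Phi_\blambda$. Therefore
\begin{align*}
\int_\Omega\|\bx\|^2\dx
 =\sum_{\blambda\in\Lambda}\int_{\Phi_\blambda}\|\bx-\blambda\|^2\dx
 \le\int_\Phi\|\bx\|^2\dx,
\end{align*}
and we divide by $V$. For $\blambda\ne\bzero$, the equation
$\|\bx-\blambda\|=\|\bx\|$ defines a hyperplane, so equality forces
$\Phi_\blambda$ to have measure zero.
\end{IEEEproof}

\section{Locally Optimal Lattices} \label{s:local}

We can now prove the main theorem. It contains the theorem of Zamir and Feder,
since a global optimum is also a local one.

\begin{theorem}[Agrell--Allen {\cite[Th.~2]{agrell23}}] \label{t:local}
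In every dimension $n$, a locally optimal lattice has $\bR=(E/n)\bI$.
\end{theorem}

\begin{IEEEproof}
For perpendicular nonzero vectors $\bu,\bv$ and real $t$, consider the shear
$\bx\bS_t\triangleq\bx+t(\bx\cdot\bu)\bv$. In an orthogonal basis containing
$\bu$ and $\bv$, it adds a multiple of one coordinate to another, so it
preserves volume. It maps the tiling by translates of $\Omega$ to a tiling by
translates of $\Omega\bS_t$. Thus $\bX\bS_t$ is uniform on a cell of
$\Lambda\bS_t$, and Lemma~\ref{t:cell} gives
\begin{align}
E(\Lambda\bS_t)&\le\E\|\bX+t(\bX\cdot\bu)\bv\|^2\notag\\
 &=E(\Lambda)+2t\,\bu\bR\bv^\T+t^2\|\bv\|^2\,\bu\bR\bu^\T. \label{e:shear}
\end{align}
If $\bu\bR\bv^\T\ne0$, then every small $t$ of the opposite sign lowers $E$ at
constant volume, and hence lowers $G$. This contradicts local optimality,
because $\bB\bS_t\to\bB$ as $t\to0$.

So $\bu\bR\bv^\T=0$ whenever $\bu\perp\bv$. For $i\ne j$, the pair
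$\be_i,\be_j$ gives $R_{ij}=0$, and the pair $\be_i+\be_j,\be_i-\be_j$ then
gives $R_{ii}=R_{jj}$. Hence $\bR$ is a multiple of $\bI$, and its trace is
$E$.
\end{IEEEproof}

The last step is what makes shears sufficient. Unequal variances would seem to
call for stretching some coordinates and shrinking others, with the volume
kept under control. Seen from axes turned by $45^\circ$, however, unequal
variances are just a correlation, which a shear can exploit.

The proof gives somewhat more than the statement. First, it needs local
optimality only along $n(n+1)/2-1$ fixed lines $t\mapsto\bB\bS_t$, namely
those for the pairs $\be_i,\be_j$ with $i<j$ and $\be_1+\be_j,\be_1-\be_j$
with $j>1$. Second, the improvement is explicit. Take perpendicular unit
vectors with $c\triangleq\bu\bR\bv^\T\ne0$, and let
$q\triangleq\bu\bR\bu^\T>0$. Setting $t=-\theta c/q$ in \eqref{e:shear} yields
\begin{align}
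E(\Lambda\bS_t)\le E(\Lambda)-\theta(2-\theta)\frac{c^2}{q},
\qquad 0<\theta\le1. \label{e:gain}
\end{align}
The gain is of first order in $\theta$. Theorem~\ref{t:local} therefore also
holds if local optimality is read in the weaker, infinitesimal sense that no
perturbation lowers the NSM to first order.

\section{Product Lattices} \label{s:product}

We turn to the second class of white lattices in \cite{agrell23}. For
$i=1,\ldots,k$, let $\Lambda_i$ be an $n_i$-dimensional lattice with
associated quantities $\bB_i,\Omega_i,V_i,E_i,G_i,\bR_i$, and let
$n=n_1+\cdots+n_k$. Positive scale factors $\ba=[a_1,\ldots,a_k]$ define the
product $\Lambda(\ba)\triangleq a_1\Lambda_1\times\cdots\times a_k\Lambda_k$,
with volume $V=\prod_i a_i^{n_i}V_i$. It is an \emph{optimal product} if $\ba$
minimizes its NSM.

\begin{prop}[{\cite[Prop.~3]{agrell23}}] \label{t:prod}
The Voronoi region of $\Lambda(\ba)$ is
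$a_1\Omega_1\times\cdots\times a_k\Omega_k$, and its covariance matrix is
$\diag(a_1^2\bR_1,\ldots,a_k^2\bR_k)$.
\end{prop}

\begin{IEEEproof}
The squared distance to a point of $\Lambda(\ba)$ is a sum of $k$ terms that
can be minimized separately, which gives the Voronoi region. The $k$ blocks of
$\bX$ are then independent with mean zero, which gives the covariance.
\end{IEEEproof}

Denote the error per dimension in block $i$ by
\begin{align}
s_i\triangleq a_i^2E_i/n_i=a_i^2V_i^{2/n_i}G_i. \label{e:si}
\end{align}
The optimal scale factors are found in \cite{agrell23} by differentiation. We
use the inequality of arithmetic and geometric means instead. This device is
standard in bit allocation \cite[Ch.~8]{gersho92}, and it is applied to
lattice blocks of equal dimension in \cite[Sec.~1.3]{liu26}.

\begin{theorem}[{\cite[Th.~4]{agrell23}}] \label{t:optprod}
For all $\ba$,
\begin{align}
G(\Lambda(\ba))\ge G_1^{n_1/n}\cdots G_k^{n_k/n}. \label{e:gprod}
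\end{align}
Equality holds, and the product is optimal, if and only if $s_1=\cdots=s_k$,
that is, $a_i=C\sqrt{n_i/E_i}$ for some $C>0$ and all $i$.
\end{theorem}

\begin{IEEEproof}
By Proposition~\ref{t:prod}, the weighted inequality of the means, and
\eqref{e:si},
\begin{align*}
\frac{E}{n}=\sum_i\frac{n_i}{n}s_i\ge\prod_i s_i^{n_i/n}
 =V^{2/n}\prod_i G_i^{n_i/n},
\end{align*}
with equality exactly when the $s_i$ coincide. The resulting bound
\eqref{e:gprod} does not depend on $\ba$ and is attained, so it is the
minimum.
\end{IEEEproof}

\begin{corollary}[{\cite[Cor.~5]{agrell23}}] \label{t:white}
A product of locally optimal lattices has white error if and only if it is an
optimal product. In that case, no small perturbation of the diagonal blocks
$a_i\bB_i$ of its generator matrix lowers the NSM.
\end{corollary}

\begin{IEEEproof}
By Theorem~\ref{t:local} and Proposition~\ref{t:prod},
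$\bR=\diag(s_1\bI,\ldots,s_k\bI)$, so the first claim is
Theorem~\ref{t:optprod}. A small perturbation of the diagonal blocks lowers
none of the $G_i$. It therefore cannot lower the right side of
\eqref{e:gprod}, which equals the unperturbed NSM and is a lower bound on the
perturbed one.
\end{IEEEproof}

\section{Upper Bound} \label{s:upper}

Lemma~\ref{t:cell} also shows what happens when the off-diagonal blocks are
perturbed. Let $\Lamp\triangleq\Lambda_1\times\cdots\times\Lambda_k$, with any
scale factors absorbed into the $\Lambda_i$, and let $\Lambda$ be generated by
\begin{align}
\bB=\begin{bmatrix}
\bB_1&\bzero&\cdots&\bzero\\
\bH_{2,1}&\bB_2&\cdots&\bzero\\
\vdots&\vdots&\ddots&\vdots\\
\bH_{k,1}&\bH_{k,2}&\cdots&\bB_k
\end{bmatrix}. \label{e:tri}
\end{align}
The inequality below is \cite[Th.~7]{agrell23}, and we prove it by the same
successive rounding, which goes back to Babai \cite{babai86}. We add the exact
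condition for equality.\footnote{The proof of \cite[Lemma~6]{agrell23} ends by
saying that equality requires the off-diagonal block to vanish. This needs a
small correction, since the rows $[1,0]$ and $[1,1]$ generate $\Z^2$. The
lemma as stated there is unaffected.}

\begin{theorem} \label{t:upper}
For all $\bH_{j,i}$, we have $G(\Lambda)\le G(\Lamp)$, with equality if and
only if $\Lambda=\Lamp$.
\end{theorem}

\begin{IEEEproof}
For $\bw=[\bw_1\;\cdots\;\bw_k]\in\Z^n$, block $i$ of $\bx-\bw\bB$ is
$\bx_i-\bw_i\bB_i-\sum_{j>i}\bw_j\bH_{j,i}$. For almost every $\bx$, requiring
this block to lie in $\Omega_i$ for $i=k,\ldots,1$ determines
$\bw_k,\ldots,\bw_1$ uniquely, in that order. Hence
$\Omega(\Lamp)=\Omega_1\times\cdots\times\Omega_k$ is a cell of $\Lambda$. The
two lattices have the same volume, and Lemma~\ref{t:cell} gives the
inequality.

In case of equality, Lemma~\ref{t:cell} shows that
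$\Omega(\Lamp)\subseteq\Omega(\Lambda)$ up to measure zero. These are convex
polytopes of equal volume, so they coincide. It remains to recall why a
Voronoi region $\Omega$ determines its lattice. By \eqref{e:voronoi}, the
mirror images $\bmu$ of the origin in the facet hyperplanes of $\Omega$ are
lattice points. A nonzero lattice point $\blambda$ lies outside $\Omega$, so
$\|\blambda-\bmu\|<\|\blambda\|$ for some such $\bmu$. By discreteness,
repeating this step leads to $\bzero$. Thus the vectors $\bmu$ generate the
lattice, and $\Lambda=\Lamp$. The converse is clear.
\end{IEEEproof}

Upper-triangular matrices are handled by reversing the order of the blocks. If
some row of some $\bH_{j,i}$ is not in $\Lambda_i$, then $\Lambda\ne\Lamp$ and
the NSM strictly decreases. Such rows can be arbitrarily short, so no product
with $k\ge2$ is locally optimal. In particular, as observed in
\cite{agrell23}, the converse of Theorem~\ref{t:local} fails: for $n\ge2$, the
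lattice $\Z^n$ is white but not locally optimal.

\section{Conclusions}

A locally optimal lattice quantizer is white because any correlation between
perpendicular components of its error could be turned into a gain by a shear.
The argument uses only the defining property of the Voronoi region and the
sign of a quadratic polynomial near zero. It gives no information on how to
improve a lattice that is already white, since the linear term in
\eqref{e:shear} then vanishes. Such improvements, like the one in
Theorem~\ref{t:upper}, require a cell other than the sheared Voronoi region.

\begin{thebibliography}{99}

\bibitem{splag}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups},
3rd ed. New York: Springer, 1999.

\bibitem{zamir14}
R.~Zamir, \emph{Lattice Coding for Signals and Networks}. Cambridge, U.K.:
Cambridge Univ. Press, 2014.

\bibitem{barnes83}
E.~S. Barnes and N.~J.~A. Sloane, ``The optimal lattice quantizer in three
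dimensions,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~4, no.~1,
pp.~30--41, 1983.

\bibitem{liu26}
T.~Liu, ``Optimality of the $D_4$ lattice quantizer,'' arXiv:2611.00100, 2026.

\bibitem{zamir96}
R.~Zamir and M.~Feder, ``On lattice quantization noise,'' \emph{IEEE Trans.
Inf. Theory}, vol.~42, no.~4, pp.~1152--1159, 1996.

\bibitem{agrell23}
E.~Agrell and B.~Allen, ``On the best lattice quantizers,'' \emph{IEEE Trans.
Inf. Theory}, vol.~69, no.~12, 2023; arXiv:2202.09605.

\bibitem{regev16}
O.~Regev and N.~Stephens-Davidowitz, ``A reverse Minkowski theorem,''
arXiv:1611.05979, 2016.

\bibitem{agrell24}
E.~Agrell, D.~Pook-Kolb, and B.~Allen, ``Optimization and identification of
lattice quantizers,'' arXiv:2401.01799, 2024.

\bibitem{milman89}
V.~D. Milman and A.~Pajor, ``Isotropic position and inertia ellipsoids and
zonoids of the unit ball of a normed $n$-dimensional space,'' in
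\emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.,
vol.~1376. Berlin: Springer, 1989, pp.~64--104.

\bibitem{bourne26}
D.~P. Bourne, F.~Cagnetti, and S.~M. Roper, ``Optimality of the BCC lattice
among 3D lattice quantizers,'' arXiv:2610.39705, 2026.

\bibitem{gersho92}
A.~Gersho and R.~M. Gray, \emph{Vector Quantization and Signal Compression}.
Boston: Kluwer, 1992.

\bibitem{babai86}
L.~Babai, ``On Lov\'asz' lattice reduction and the nearest lattice point
problem,'' \emph{Combinatorica}, vol.~6, no.~1, pp.~1--13, 1986.

\end{thebibliography}

\end{document}
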